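# Stable centres and centralizers of cyclotomic Frobenius Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryba proved that the Farahat–Higman algebra of the wreath products $\Gamma\wr\mathfrak S_n$ is $\mathcal R_\Gamma\otimes\Lambda(\Gamma_*)$. We extend this theorem in four directions at once. The group ring of $\Gamma$ is replaced by a symmetric Frobenius algebra, the symmetric group by its Hecke deformation, level one by any cyclotomic level, and centres by centralizers of smaller algebras in the tower. The ground ring is any commutative ring. As a consequence we determine the centres and these centralizers for the cyclotomic algebras themselves. This extends the recent theorem of Hu, Mathas, Shi and Webster, by an elementary proof.

## 1. Introduction

### 1.1 Previous results

Farahat and Higman [FH] showed that the class sums of $\mathfrak S_n$ multiply with structure constants that are integer-valued polynomials in $n$. Wang [W] extended this to $\Gamma\wr\mathfrak S_n$, obtaining an algebra $\mathrm{FH}_\Gamma$. The best structure theorems I know for such stable algebras are the following.

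- Ryba [R1] proved $\mathrm{FH}_\Gamma\cong\mathcal R_\Gamma\otimes\Lambda(\Gamma_*)$, by evaluation at Jucys–Murphy elements.
- Ryba [R2] proved the analogue for Iwahori–Hecke algebras of type A, where polynomiality is due to Méliot [Me].
- Creedon [Cr] proved the analogue for the centralizer of $\mathfrak S_n$ in $\mathbb Z\mathfrak S_{n+m}$. A degenerate affine Hecke algebra appears as a third tensor factor.

All three are at level one, and the last two have trivial $\Gamma$. Francis and Wang [FW] asked for a Farahat–Higman theory of cyclotomic Hecke algebras.

For fixed $n$, the centre is known to consist of the symmetric polynomials in the Jucys–Murphy elements in these cases:

- Iwahori–Hecke algebras of type A (Francis–Graham [FG]);
- degenerate cyclotomic Hecke algebras (Brundan [Br]);
- Ariki–Koike algebras over a domain in which $q-1$ and the parameters are invertible (Hu–Mathas–Shi–Webster [HMSW]).

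The proof in [HMSW] uses quiver varieties and the cocentre basis of Hu–Shi [HS]. Generators for centralizers in wreath product group algebras were studied by Wan [Wan], following Molev and Olshanski.

We prove one theorem covering all these settings and their combinations.

### 1.2 The algebras

Let $k$ be a commutative ring. Let $A$ be a $k$-algebra, free of finite rank, with a symmetrizing form $\tau$, that is, a trace for which $\tau(aa')$ is a perfect pairing. Then $\tau$ identifies the centre $Z$ of $A$ with $(A/[A,A])^*$.

Fix $z,\hbar\in k$ and a monic polynomial $f\in Z[x]$ of degree $\ell\ge1$. Put $B=A[x]$ and $X=\hbar+zx$. We assume:

**(H1)** $A/[A,A]$ is free, with a basis $\{a_c\}_{c\in\mathcal C}$ whose dual basis $\mathcal C$ of $Z$ contains $1$.

**(H2)** $X$ is invertible in $B/(f)$.

Hypothesis (H1) holds whenever $k$ is a field, and for group algebras over any $k$. We fix lifts $a_c\in A$. We also fix a basis $\mathcal B$ of $B_{<\ell}$, the polynomials of degree less than $\ell$.

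Let $t=\sum a\otimes a^\vee$, summed over dual bases of $A$. This element is symmetric and satisfies
$$t(a\otimes a')=(a'\otimes a)t,\qquad (\mathrm{id}\otimes\tau)\big((a\otimes a')t\big)=aa'.$$
So $t^2$ is central, and lies in $Z\otimes Z$ by (H1). We write $b^{(i)}$, $x_i$, $X_i$ and $t_{ij}$ for elements placed in the indicated factors of $B^{\otimes n}$, and we put $t_i=t_{i,i+1}$.

The affine algebra $\mathcal H_n$ is generated by $B^{\otimes n}$ and $T_1,\dots,T_{n-1}$. The relations are the braid relations, $T_i\mathbf a=s_i(\mathbf a)T_i$ for $\mathbf a\in A^{\otimes n}$, and
$$T_i^2=zt_iT_i+1,\qquad T_ix_i=x_{i+1}T_i-t_iX_{i+1},\qquad T_ix_j=x_jT_i\quad(j\ne i,i+1).$$
They imply $T_i^{-1}=T_i-zt_i$ and $T_iX_iT_i=X_{i+1}$. The cyclotomic quotient is
$$H_n=\mathcal H_n/(f^{(1)}),\qquad H_0=k.$$
We write $h*g$ for juxtaposition, $\mathcal H_n\otimes\mathcal H_m\to\mathcal H_{n+m}$ or $H_n\otimes\mathcal H_m\to H_{n+m}$.

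The case $(z,\hbar)=(0,1)$ gives Savage's algebras [Sa], and $\hbar=0$ gives those of Rosso–Savage [RS]. Mathas and Stroppel [MS] study a similar common framework. Some special cases are:

| $A$ | $(z,\hbar)$ | $f$ | $H_n$ |
|---|---|---|---|
| $k\Gamma$ | $(0,1)$ | $x$ | $k[\Gamma\wr\mathfrak S_n]$ |
| $k$ | $(q^{1/2}-q^{-1/2},1)$ | $x$ | Iwahori–Hecke |
| $k$ | $(0,1)$ | any | degenerate cyclotomic Hecke |
| $k$ | $(q^{1/2}-q^{-1/2},0)$, with $z\in k^\times$ | $f(0)\in k^\times$ | Ariki–Koike |

Let $Z_{n,m}$ be the centralizer of $H_n$ in $H_{n+m}$. Thus $Z_{n,0}$ is the centre of $H_n$.

### 1.3 Symmetric functions

Put $S_n=(Z[x]^{\otimes n})^{\mathfrak S_n}$. It is central in $\mathcal H_n$, because
$$T_ip=s_i(p)T_i+X_{i+1}\frac{t_ip-s_i(p)t_i}{x_{i+1}-x_i}\qquad(p\in B^{\otimes n}).$$

Let $\nu$ be a finite multiset of pairs $(N,c)\in\mathbb Z_{\ge0}\times\mathcal C$. Write $|\nu|$ for its cardinality and $\deg\nu=\sum N$. Define $M_\nu(n)\in S_n$ by
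$$\sum_\nu M_\nu(n)\,y^\nu=\Big(1+\sum_{N,c}y_{N,c}\,cx^N\Big)^{\otimes n}.$$
The element $M_\nu(n)$ vanishes for $n<|\nu|$, and those with $|\nu|=n$ form a basis of $S_n$. So the sequences $M_\nu=(M_\nu(n))_{n\ge0}$ are linearly independent. Multiplying generating functions shows that their span $\mathcal S$ is a subring of $\prod_nS_n$, graded by $\deg$. It has three subrings:

- $\mathcal R_Z$, spanned by the $M_\nu$ with all $N=0$;
- $\Lambda_Z$, spanned by the $M_\nu$ with all $N>0$;
- $\mathcal R\subset\mathcal R_Z$, spanned by the sequences $M_{(0,1)^j}(n)=\binom nj$.

The ring $\mathcal R$ is $k$ tensored with the integer-valued polynomials. By finite differences, an element of $\mathcal R$ is determined by its values at large $n$.

If $\nu$ and $\nu'$ have no common element, then $M_\nu M_{\nu'}$ equals $M_{\nu\sqcup\nu'}$ plus terms of smaller cardinality. Hence
$$\mathcal S=\mathcal R_Z\otimes\Lambda_Z.$$
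Call $\nu$ *reduced* if $(0,1)\notin\nu$. For the same reason, the reduced $M_\alpha$ in $\mathcal R_Z$ form an $\mathcal R$-basis of $\mathcal R_Z$.

For $A=\mathbb Z\Gamma$, the rings $\mathcal R_Z$ and $\Lambda_Z$ are Ryba's $\mathcal R_\Gamma$ and $\Lambda(\Gamma_*)$.

### 1.4 Class sums

For $r\ge1$, $s\ge0$ and $a\in A$, the *cycle* of type $(r,s)$ and label $a$ is
$$C(r,s,a)=a^{(1)}X_1x_1^sT_1\cdots T_{r-1}\in\mathcal H_r.$$
Its *height* is $s+1$ and its *weight* is $r\ell-s-1$. A *word* is a $*$-product of cycles, and heights and weights add.

Order the types by
$$(r,s)\prec(r',s')\iff s>s',\ \text{ or }\ s=s'\text{ and }r<r'.$$
Break ties by a total order on $\mathcal C$ with $1$ first. A word is *sorted* if its labels are among the $a_c$ and its cycles are weakly increasing.

The weight is a bijection from the types with $s<\ell$ onto $\mathbb Z_{\ge0}$. Regard $(N,c)$ as the cycle of weight $N$, with $s<\ell$ and label $a_c$. A multiset $\nu$ then determines a sorted word $v'_\nu$ on
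$$\|\nu\|=\sum(\lfloor N/\ell\rfloor+1)$$
strands. Its weight-zero cycles $a_cXx^{\ell-1}$ come first. Put
$$\beta=Xx^{\ell-1}-zf\in B_{<\ell}.$$
Let $v_\nu$ be obtained from $v'_\nu$ by replacing each weight-zero cycle with $a_c\beta$.

We now define indexed families $\mathcal W_m$ of elements $v\in\mathcal H_{\|v\|+m}$. The family $\mathcal W_0$ consists of the $v_\nu$ with $\nu$ reduced, and $\|v_\nu\|=\|\nu\|$. For $m\ge1$, the family $\mathcal W_m$ has one member for each $u\in\mathcal W_{m-1}$, $1\le i\le m$, $b\in\mathcal B$ and $j\ge0$. With $n=\|u\|$ and $\gamma_l=T_{l+m-1}\cdots T_l$, this member is
$$v=u\cdot T_{n+m-1}\cdots T_{n+i}\,X_{n+i}b^{(n+i)}\cdot\gamma_{n+1}\cdots\gamma_{n+j},\qquad\|v\|=n+j.\tag{1}$$
For any $v\in\mathcal W_m$ and $n\ge\|v\|$, put
$$v[n]=(a_1\beta)^{*(n-\|v\|)}*v\in H_{n+m}.$$

### 1.5 The result

Section 2 constructs a symmetrizing form $\tau_n$ on $H_n$.

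**Theorem.** Assume (H1) and (H2), and let $m\ge0$.

**(a)** For each $n$, the module $Z_{n,m}$ has a unique basis $K_v(n)$, indexed by the $v\in\mathcal W_m$ with $\|v\|\le n$, such that $\tau_{n+m}(u[n]K_v(n))=\delta_{uv}$.

**(b)** Put $K_v(n)=0$ for $n<\|v\|$. The sequences $K_v$ are linearly independent over $\mathcal R$, and their $\mathcal R$-span $\mathrm{FH}_m$ is a subring of $\prod_nZ_{n,m}$. In other words, the structure constants are polynomial in $n$.

**(c)** Jucys–Murphy evaluation, $p\otimes g\mapsto(p(n)*g)_{n\ge0}$, is an isomorphism of $\mathcal R$-algebras
$$\mathcal R_Z\otimes\Lambda_Z\otimes\mathcal H_m\ \xrightarrow{\ \sim\ }\ \mathrm{FH}_m.$$

**Corollary.** The centre of $H_n$ is the image of $(Z[x]^{\otimes n})^{\mathfrak S_n}$. It is free, and its rank is the number of multipartitions of $n$ with $\ell\cdot\operatorname{rank}Z$ components. Moreover, $Z_{n,m}$ is spanned by $Z(H_n)*\mathcal H_m$.

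To recover [R1], take $A=\mathbb Z\Gamma$, $(z,\hbar)=(0,1)$ and $f=x$. Let $\mathcal C$ be the class sums, $a_c\in c^{-1}$, and $\mathcal B=\Gamma$. Then $\tau_n$ is the coefficient of the identity, each $v[n]$ is a group element, and increasing $n$ adds a fixed point with trivial label. By (a), the $K_v(n)$ are the orbit sums for conjugation by $\Gamma\wr\mathfrak S_n$. So $m=0$ gives Ryba's main theorem, and $\Gamma=1$ gives Creedon's.

**What is new.** To my knowledge, (c) is new in each of the following cases:

- every level $\ell\ge2$, even for $A=k$ and $m=0$, which answers the question of Francis and Wang under (H2);
- $z\ne0$ with $A$ a nontrivial group algebra or a general Frobenius algebra;
- $m\ge1$, outside the case of symmetric groups.

The Corollary extends [Br, FG, HMSW] from $A=k$ to general $A$, including $k\Gamma$ with $|\Gamma|$ not invertible. It also extends them from centres to centralizers. (Adjoining $q^{1/2}$ is harmless here, by faithful flatness.)

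Hypothesis (H2) cannot be omitted. If $A=k$, $\hbar=0$ and $f=x$, then all the $x_i$ vanish, while $H_2$ is commutative of rank two.

**Method and credit.** The only external results used are the two basis theorems of [RS] stated below. The partial traces and generating series of Section 2 are modelled on Heisenberg categorification [BSW]. Spanning cocentres by products of cycles goes back to Geck and Pfeiffer; see also [HS, GN]. The operator $\pi$ of Section 3 is modelled on Cherednik's double affine Hecke algebra. The top-degree pairing of Section 4 is an analogue of the one in [FG]. We prove that it is unimodular without computing it, by combining polynomial division with a straightening law.

## 2. The trace

In this section we work in $\mathcal H_{n+1}$. We identify $B$ with $B^{(n+1)}$, so that $x=x_{n+1}$ and $X=X_{n+1}$. We write $y=x_n$, $T=T_n$ and $t=t_n$.

For $g\in k[x]$ put $\partial g=(g(x)-g(y))/(x-y)$. The relations give
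$$g(x)T=Tg(y)+tX\partial g,\qquad Tg(x)=g(y)T+tX\partial g,\tag{2}$$
$$Tg(y)T=g(x)+t\big(zg(x)-X\partial g\big)T.\tag{3}$$
If $\deg g=d\ge1$, then $zg(x)-X\partial g$ has $x$-degree less than $d$.

We use the following results of Rosso and Savage [RS, §§3–4]. They hold for $\hbar=0$ over any commutative ring. Let $\mathbf a$ run over a basis of $A^{\otimes n}$, and let $w\in\mathfrak S_n$.

- The algebra $\mathcal H_n$ with the $x_i$ inverted has basis $x^\kappa\mathbf aT_w$, with $\kappa\in\mathbb Z^n$.
- If $f(0)$ is invertible, then $H_n$ has basis $x^\kappa\mathbf aT_w$, with $0\le\kappa_i<\ell$.

**Lemma 1.** The $T_w$ form a basis of $\mathcal H_n$ as a left or right $B^{\otimes n}$-module. The elements $b^{(i)}T_i\cdots T_n$, for $b\in\mathcal B$ and $1\le i\le n+1$, form a basis of $H_{n+1}$ as a right $H_n$-module. In particular,
$$H_{n+1}=(H_n\otimes B_{<\ell})\oplus H_nTH_n,$$
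where the last summand is absent for $n=0$.

*Proof.* The relations show that the $T_w$ span. Hence $\mathcal H_{n+1}=B\mathcal H_n+\mathcal H_nT\mathcal H_n$.

Put $J_n^d=B_{<d}\mathcal H_n+\mathcal H_nT\mathcal H_n$. By (2) and (3), we have $Tb^{(n)}T\in b+J_n^d$ when $\deg b\le d$. With the braid relation, this gives $TJ_{n-1}^dT\subset J_n^d$. Therefore
$$T_n\cdots T_1\,b^{(1)}\,T_1\cdots T_n\in b+J_n^d.$$
Taking $b=ax^jf$ shows that $J_n^\ell$ maps onto $H_{n+1}$. By induction on $n$, the stated elements span $H_{n+1}$. In particular, $H_n$ has a spanning set of size $n!\,(\ell\operatorname{rank}A)^n$. None of this uses (H2).

It suffices to prove independence when $z$ and $\hbar$ are indeterminates over $k$. Invert $z$ and the determinant of multiplication by $z^\ell f(-\hbar/z)$ on $A$. This determinant is monic in $\hbar$ up to sign, so the ground ring embeds in the localization. In the generators $X_i$ we now have the relations of [RS], with cyclotomic polynomial $z^\ell f((X-\hbar)/z)$. The two cited theorems show that our spanning sets are independent. ∎

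For a Laurent series in $x^{-1}$, let $\operatorname{res}$ take the coefficient of $x^{-1}$ and apply $\tau$ to the last tensor factor. Let $[\,\cdot\,]_+$ take the polynomial part.

By (H2), there is a unique trace $\lambda$ on $B/(f)$ with $\lambda(Xb)=\operatorname{res}(b/f)$. It satisfies $\lambda(XB_{<\ell-1})=0$ and $\lambda(a\beta)=\tau(a)$.

Define an $H_n$-bimodule map $\mathrm{tr}=\mathrm{tr}_{n+1}:H_{n+1}\to H_n$ by
$$\mathrm{tr}(H_nTH_n)=0,\qquad \mathrm{tr}(hb)=\lambda(b)h\quad(h\in H_n,\ b\in B_{<\ell}).$$
Put $\tau_n=\mathrm{tr}_1\circ\cdots\circ\mathrm{tr}_n$.

We need the following series in $x^{-1}$:
$$\theta_i=\frac{t_{i,n+1}^2X_i}{(x-x_i)^2},\qquad \eta_i=\frac{\theta_i}{1-X\theta_i},$$
$$G_n=\frac1f\prod_{i=1}^n(1+X\eta_i),\qquad E_n=\frac1f\sum_{\varnothing\ne I\subset\{1,\dots,n\}}X^{|I|-1}\prod_{i\in I}\eta_i.$$
Their coefficients lie in $S_n\otimes Z$. They satisfy
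$$G_n=f^{-1}+XE_n=x^{-\ell}+O(x^{-\ell-1}),\qquad E_n=E_{n-1}+\theta_nG_n=O(x^{-\ell-2}).$$

**Lemma 2.**

(a) $\mathrm{tr}(bT)=\mathrm{tr}(Tb)=0$ for $b\in B_{<\ell}$.

(b) $\mathrm{tr}_{n+1}(ThT)=\mathrm{tr}_n(h)$ for $h\in H_n$.

(c) For $p\in B^{\otimes(n+1)}$,
$$\mathrm{tr}(p)=(\mathrm{id}\otimes\lambda)(p)+\operatorname{res}(E_np),\qquad \mathrm{tr}(Xp)=\operatorname{res}(G_np),\qquad \mathrm{tr}(pT)=\operatorname{res}\frac{G_np\,t}{x-y}.$$

(d) $\tau_n$ is a symmetrizing form on $H_n$.

(e) $H_{n+1}=H_nXB_{<\ell}+H_nTH_n$.

*Proof.* Part (a) follows from (2) and $\lambda(XB_{<\ell-1})=0$.

For (b), decompose $h$ by Lemma 1. On $H_{n-1}T_{n-1}H_{n-1}$ both sides vanish, by the braid relation. On $H_{n-1}\otimes B_{<\ell}$, use (3) and (a).

In (c), the first formula implies the second. By (2), the first formula in $x$-degrees less than $d$ also implies the third in those degrees, because $G_n/(x-y)$ has no residue.

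We prove the first formula for $p=ag(x)$, by induction on $n$ and then on $d=\deg g$. It is clear if $n=0$ or $d<\ell$. Otherwise, (3), (b) and the inductive hypothesis give
$$\mathrm{tr}(ag)=\lambda(ag)+\operatorname{res}(E_{n-1}ag)-\operatorname{res}\Big(at^2G_n\frac{zg(x)-X\partial g}{x-y}\Big).$$
Now $zg(x)-X\partial g=(Xg(y)-X_ng(x))/(x-y)$. The term containing $g(y)$ contributes no residue. The other term contributes $\operatorname{res}(\theta_nG_nag)$, as required.

For (d) we induct, starting from $\tau_1=\lambda$. The algebra $H_{n+1}$ is generated by $H_n$ and $T^{\pm1}$. So for the trace property it suffices to check $\tau_{n+1}(Th)=\tau_{n+1}(hT)$. If $h\in H_n\otimes B_{<\ell}$, both sides vanish by (a). If $h=uTv$ with $u,v\in H_n$, both sides equal $\tau_{n-1}(\mathrm{tr}_n(u)\,\mathrm{tr}_n(v))$ by (b).

Perfectness and (e) can be checked over the residue fields of $k$, so let $k$ be a field. Since $G_n=x^{-\ell}+\cdots$, part (c) gives:

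$(\dagger)$ If $h\in H_n\otimes B_{<\ell}$ and $\mathrm{tr}(Xbh)=0$ for all $b\in B_{<\ell}$, then $h=0$.

Suppose $\xi$ lies in the radical of $\tau_{n+1}$, so that $\mathrm{tr}(H_{n+1}\xi)=0$. Write $\xi=h+\sum u_iTh_i$, where $h\in H_n\otimes B_{<\ell}$, $h_i\in H_n$, and the $u_i$ form a right $H_{n-1}$-basis of $H_n$. For $v\in H_n$,
$$0=\mathrm{tr}(Tv\xi)=\sum_i\mathrm{tr}_n(vu_i)\,h_i.$$
The forms $\tau_n$ and $\tau_{n-1}$ are perfect, so every right $H_{n-1}$-linear map $H_n\to H_{n-1}$ has the form $\mathrm{tr}_n(v\,\cdot)$. Hence all $h_i=0$, and then $h=0$ by $(\dagger)$. This proves (d).

Finally, if $h\in H_n\otimes B_{<\ell}$ and $Xh\in H_nTH_n$, then $h=0$ by (a) and $(\dagger)$. Counting dimensions gives (e). ∎

## 3. Straightening

For $m=0,1,2$ put
$$V^m=\bigoplus_{n\ge0}\mathcal H_{m+n}\big/\big[\,1_{\mathcal H_m}*\mathcal H_n,\ \mathcal H_{m+n}\,\big].$$
Pictorially, the first $m$ strands are open and the others are closed. The space $V^m$ is an $\mathcal H_m$-bimodule, and $V=V^0$ is an algebra under $*$.

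Write $h^\uparrow=1_{\mathcal H_1}*h$. Define the *closure* $\mathrm{cl}:V^m\to V^{m-1}$ by $h\mapsto X_mh$. Let $W_e\subset V$ be the span of the words of height at most $e$.

For $C=C(r,s,a)$ we have $a'^{(i)}C=Ca'^{(i-1)}$ when $i\ge2$, and $Ca'^{(r)}=C(r,s,aa')$. Hence, in $V$,
$$a'^{(i)}C(r,s,a)=C(r,s,a'a)=C(r,s,aa').\tag{4}$$
In particular, labels matter only modulo $[A,A]$.

### 3.1 One open strand

The algebra $B$ acts on $V^1$ on the left. Define a further operator
$$w(h)=h^\uparrow T_1=T_1h^\uparrow.$$
It commutes with $A$. By (2),
$$wx(h)=xw(h)+\sum a*\mathrm{cl}(a^\vee h).\tag{5}$$
Also $\mathrm{cl}\big(ax^sw^{r-1}(1*v)\big)=C(r,s,a)*v$.

Let $U_e\subset V^1$ be the span of the elements $ax^sw^j(1*v)$, where $v$ is a word and $s+\operatorname{height}(v)\le e$. Then $xU_e\subset U_{e+1}$ and $\mathrm{cl}(U_e)\subset W_{e+1}$. From (5), induction on $s$ gives $wU_e\subset U_e$. Induction on $j$ then gives
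$$w^jxU_e\subset xU_e+\sum_{i<j}Aw^i(1*W_{e+1}).\tag{6}$$

### 3.2 Two open strands

Let $\mathcal H_2$ act on $V^2$ on the left, and write $T=T_1$ and $t=t_1$. Define
$$\pi(h)=h^\uparrow T_1T_2,\qquad w_1=\pi T,\qquad w_2=T^{-1}\pi.$$
By the braid relation, $\pi$ commutes with right multiplication by $T$. As operators,
$$\pi x_1=x_2\pi,\qquad \pi\,(a\otimes a')=(a'\otimes a)\,\pi,\qquad \pi^2T=T\pi^2.$$
The first identity is immediate. For the second, move $a'^{(3)}$ cyclically to the right, and then back through $T_1T_2$. For the third, note that $\pi^2h=h^{\uparrow\uparrow}\gamma$ with $\gamma=T_2T_3T_1T_2$. Move $T_3$ cyclically and use $\gamma T_3=T_1\gamma$.

It follows that $w_1$ and $w_2$ commute with $A^{\otimes2}$, that $w_1w_2=w_2w_1=\pi^2$, and that $w_1=Tw_2T$. By induction on $i$,
$$Tw_2^i=w_1^iT-zt\sum_{l=1}^iw_1^lw_2^{i-l},\qquad Tw_1^i=w_2^iT+zt\sum_{l=1}^iw_1^lw_2^{i-l}.\tag{7}$$
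Using $T^{-1}x_2=x_1T+\hbar t$, we also get
$$x_2w_1=w_1T^{-1}x_1T,\qquad w_2x_1=x_1T\pi+\hbar\,w_1T^{-1}t.\tag{8}$$

In $V^1$ we have $X_2T_2h^\uparrow T_1T_2=T_2X_2T_2h^\uparrow T_1=X_3h^\uparrow T_1$. This gives the first of the identities
$$\mathrm{cl}\circ w_1=w\circ\mathrm{cl},\qquad \mathrm{cl}\circ x_1=x\circ\mathrm{cl},\tag{9}$$
and the second is clear. For $h\in V^1$, the definitions and $T^{-1}X_2=X_1T$ give
$$\begin{gathered}x_2h^\uparrow=(xh)^\uparrow,\qquad w_2h^\uparrow=(wh)^\uparrow,\\ \mathrm{cl}(h^\uparrow)=1*\mathrm{cl}(h),\qquad \mathrm{cl}(h^\uparrow T)=w(Xh),\qquad \mathrm{cl}(h^\uparrow T^{-1})=Xw(h).\end{gathered}\tag{10}$$

Let $\mathcal D$ be the algebra of operators on $V^2$ generated by $A^{\otimes2}$, $T$, $x_1$, $x_2$ and $\pi$. It is graded by the number of factors $\pi$. Let $\mathcal D_e$ be the span of the products with at most $e$ factors from $\{x_1,x_2\}$. With $1\in\mathcal H_2$, put
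$$[D]=\mathrm{cl}(D1)\in V^1,\qquad \langle D\rangle=\mathrm{cl}[D]\in V.$$
Since $(DT)1=(D1)T$, and $T$ commutes with $X_1X_2$, we have
$$\langle DT\rangle=\langle TD\rangle.\tag{11}$$

**Lemma 3.** We have $[\mathcal D_e]\subset U_{e+1}$, and hence $\langle\mathcal D_e\rangle\subset W_{e+2}$.

*Proof.* Use (2) and (7) to move $T$ to the right. This shows that $\mathcal D_e$ is spanned by elements
$$D=\omega\,(a\otimes a')\,T^\epsilon,\qquad\epsilon\in\{0,1\},$$
where $\omega$ is a monomial in $x_1,x_2,w_1,w_2$ with at most $e$ letters $x_i$. We induct on $e$ plus the $\pi$-degree.

Suppose that $\omega$ contains $x_1$ or $w_1$. By (8), $x_2x_1=x_1x_2$ and $w_2w_1=w_1w_2$, we get $D\in x_1\mathcal D_{e-1}+w_1\mathcal D_e$. Now apply (9) and the inductive hypothesis.

Otherwise, (10) gives $D1=a^{(1)}h^\uparrow T^\epsilon$ with $h\in U_e$. Then $[D]$ is $a*\mathrm{cl}(h)$ or $aw(Xh)$, and both lie in $U_{e+1}$. ∎

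**Lemma 4.** Put $e=s+s'+2$. Let $Y\subset V$ be spanned by $W_{e-1}$ and by the words of height $e$ whose first cycle has type $\prec(r,s)$. Modulo $Y$,
$$C(r,s,a)*C(r',s',a')\equiv\begin{cases}0&\text{if }s<s',\\ C(r',s,a')*C(r,s,a)&\text{if }s=s'\text{ and }r\ge r'.\end{cases}$$

*Proof.* Put $j=r-1$, $j'=r'-1$ and $\mathbf a=a\otimes a'$. By (9) and (10), the left side equals
$$P=\langle x_1^sw_1^jx_2^{s'}w_2^{j'}\mathbf a\rangle.$$
By Lemma 3, we may compute in degree $s+s'$ of $\overline{\mathcal D}=\bigoplus_d\mathcal D_d/\mathcal D_{d-1}$.

Put $\rho=x_1T$. In $\overline{\mathcal D}$ we have $x_2=T\rho$, and $w_2\rho=\rho w_1$ by (8). Consider the right ideal
$$I=\sum_{i\le j}w_1^ix_1\overline{\mathcal D}=\sum_{i\le j}w_1^i\rho\,\overline{\mathcal D}.$$
By (6),
$$\mathrm{cl}(x^sw^ixU_{s'})\subset Y\qquad(i\le j).\tag{12}$$
So, by (9) and Lemma 3, $\langle\,\cdot\,\rangle$ sends the degree $s+s'$ part of $x_1^sI$ into $Y$.

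For $i\le j$, formula (7) gives
$$x_2w_1^i=Tw_2^i\rho=w_1^ix_2-zt\sum_{l=1}^iw_1^l\rho\,w_1^{i-l}\equiv w_1^ix_2\pmod I.$$
Since $x_2$ commutes with $x_1$, this implies $x_2I\subset I$. Therefore
$$w_1^ix_2^{s'}\equiv x_2^{s'}w_1^i\pmod I\qquad(i\le j).\tag{13}$$
Thus $P\equiv\langle x_1^sx_2^{s'}w_1^jw_2^{j'}\mathbf a\rangle$ modulo $Y$.

*Case $s<s'$.* Here $x_1^sx_2^{s'}=T(x_1x_2)^s\rho\,x_2^{s'-s-1}$. Move the initial $T$ to the end, using (11). The resulting operator lies in $x_1^{s+1}\overline{\mathcal D}\subset x_1^sI$. So $P\equiv0$.

*Case $s=s'$ and $j\ge j'$.* Conjugate by $T$, which commutes with $x_1x_2$ and with $w_1w_2$. By (11), (7) and then (13),
$$P\equiv\langle x_1^sw_1^{j'}x_2^sw_2^j\,(a'\otimes a)\rangle+z\sum_{l=j'+1}^j\langle x_1^sw_1^l\,x_2^sw_2^{j+j'-l}\,t\mathbf aT^{-1}\rangle.$$
The first term is $C(r',s,a')*C(r,s,a)$. By the last formula of (10),
$$[x_2^sw_2^{j+j'-l}t\mathbf aT^{-1}]\in XU_s\subset U_s+xU_s.$$
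The contribution of $U_s$ lies in $W_{e-1}$. The contribution of $xU_s$ lies in $Y$, by (12). ∎

**Proposition 5.** The $v'_\nu$ with $\|\nu\|=n$ span $H_n/[H_n,H_n]$. In this quotient, a word of weight $d$ is a linear combination of those $v'_\nu$ with $\deg\nu\ge d$.

*Proof.* By (4), we may assume that all labels are among the $a_c$. Order the words on $n$ strands by height, and then lexicographically. There are finitely many words of each height.

If two adjacent cycles are out of order, Lemma 4 rewrites the word in terms of smaller words. If a sorted word contains a cycle with $s\ge\ell$, then its first cycle has $s\ge\ell$. The relation $f^{(1)}=0$ then rewrites it in terms of words of smaller height. The process terminates and never increases the height. Since the weight is $n\ell$ minus the height, the second assertion follows.

It remains to show that words span. By Lemma 2(e), the quotient $H_n/[H_{n-1},H_n]$ is spanned by $H_{n-1}T_{n-1}$ and the subspaces $H_{n-1}*C(1,s,a)$. Moreover $[H_{n-2},H_{n-1}]T_{n-1}\subset[H_{n-1},H_n]$. By induction, this quotient is spanned by the subspaces $H_{n-r}*C(r,s,a)$. A second induction shows that words span $H_n/[H_n,H_n]$. ∎

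## 4. The top-degree pairing

From now on, all cycles have $s<\ell$. Define $\Delta:\mathcal S\to\mathcal S\otimes B$ by
$$\Delta M_\nu=M_\nu\otimes1+\sum_{(N,c)}M_{\nu-(N,c)}\otimes cx^N,\tag{14}$$
where the sum is over the distinct elements of $\nu$. Then $(\Delta p)(n)=p(n+1)$, so $\Delta$ is a ring homomorphism. The map
$$\sigma:\mathcal S\otimes B\to\mathcal S\otimes B,\qquad p\otimes b\mapsto\Delta(p)(1\otimes b),$$
is unitriangular with respect to $|\nu|$, and hence bijective. It preserves total degree and the subring $\Lambda_Z\otimes B$.

Expand $\eta_i$ in the elements $(cx^N)^{(i)}$. The definition of $M_\nu$ then shows that $G_n$ and $E_n$ are the values at $n$ of series
$$G,E\in(\mathcal S\otimes Z)((x^{-1})).$$
All terms of $G$ have total degree at most $-\ell$. All terms of $E$ have total degree at most $-\ell-1$. The component $\overline G$ of $G$ in degree $-\ell$ is given by
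$$\overline G(n)=x^{-\ell}\prod_{i=1}^n\Big(1-\frac{z^2t_{i,n+1}^2\,x_ix}{(x-x_i)^2}\Big)^{-1}.$$
Each factor equals $1$ at $x_i=0$. So $\overline G$ has coefficients in $\Lambda_Z\otimes Z$.

For $q\in\mathcal S\otimes B$, $p\in\mathcal S$ and $C=C(r,s,a)$, put
$$Lq=\sigma([Gq]_+),\qquad D_Cp=\operatorname{res}(G\,ax^s\,L^{r-1}\Delta p).$$
The third formula of Lemma 2(c) says that $\mathrm{tr}(q(n)T_n)=(Lq)(n-1)$. Since $q(n)$ commutes with $H_n$, we can remove the strands of $C$ one at a time. This gives
$$\tau_{n+r}\big(p(n+r)\,(h*C)\big)=\tau_n\big((D_Cp)(n)\,h\big)\qquad(h\in H_n).\tag{15}$$

The operator $L$ lowers degree by at least $\ell$. So $D_C$ lowers degree by at least the weight of $C$. The components $\overline L$ and $\overline D_C$ that lower degree by exactly these amounts are obtained by replacing $G$ with $\overline G$. In particular, $\overline D_C$ preserves $\Lambda_Z$.

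Let $v=C_1*\cdots*C_l$ be a word of weight $d$ on $r$ strands. Then $D_{C_1}\cdots D_{C_l}$ kills every element of degree less than $d$. It sends a homogeneous $p\in\Lambda_Z$ of degree $d$ to the constant
$$(p,v):=\overline D_{C_1}\cdots\overline D_{C_l}\,p\in k.$$
For such $p$, formula (15) gives
$$\tau_{n+r}\big(p(n+r)\,(h*v)\big)=(p,v)\,\tau_n(h)\qquad(h\in H_n).\tag{16}$$

Call a multiset *positive* if all its pairs have $N>0$.

**Proposition 6.** For each $d$, the matrix $\big((M_\mu,v_{\mu'})\big)$, indexed by the positive multisets of degree $d$, is invertible over $k$.

*Proof.* The matrix is square and compatible with base change. So we may assume that $k$ is a field. Let $p\in\Lambda_Z$ be nonzero and homogeneous of degree $d$. We must find $\mu$ with $(p,v_\mu)\ne0$.

We first show that if $d>0$, then $\overline D_Cp\ne0$ for some cycle $C$ of positive weight. Since $\overline L$ lowers degree, there is a largest $r\ge1$ such that
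$$q=\overline L^{\,r-1}\Delta p\ne0.$$
Then $[\overline Gq]_+=0$, because $\sigma$ is injective. As $\overline G=x^{-\ell}+\cdots$, the leading term $q_ex^e$ of $q$ has $e<\ell$. For a suitable $a\in A$,
$$\overline D_{C(r,\ell-1-e,a)}\,p=(\mathrm{id}\otimes\tau)(aq_e)\ne0.$$
This cycle has weight $(r-1)\ell+e$. If $r=1$, then $q=\Delta p$ has positive $x$-degree by (14). So the weight is positive in every case.

Iterating, we find a word $v$ of weight $d$, on $n$ strands say, such that
$$\tau_n(p(n)v)=(p,v)\ne0.$$
The element $p(n)$ is central, so we may straighten $v$ by Proposition 5. Words of weight greater than $d$ pair to zero with $p$. Hence some sorted word of weight exactly $d$ has nonzero pairing with $p$. This word has the form $h*v_\mu$, where $h$ consists of weight-zero cycles and $\mu$ is positive. By (16), $(p,v_\mu)\ne0$. ∎

## 5. Proof of the Theorem for $m=0$

By Proposition 6, $\Lambda_Z$ has a homogeneous basis $p_\mu$ such that $(p_\mu,v_{\mu'})=\delta_{\mu\mu'}$ whenever $\deg\mu=\deg\mu'$.

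Write a reduced multiset as $\nu=\alpha\sqcup\mu$, where $\deg\alpha=0$ and $\mu$ is positive. Put
$$P_\nu=M_\alpha\,p_\mu,\qquad o(\nu)=(\deg\mu,|\alpha|),$$
and order the pairs $o(\nu)$ lexicographically. The $P_\nu$ form an $\mathcal R$-basis of $\mathcal S$. Let $v'_\nu[n]$ be the sorted word obtained by adding $n-\|\nu\|$ copies of $(0,1)$ to $\nu$.

**Lemma 7.** Let $\nu$ and $\nu'$ be reduced, with $o(\nu')\ge o(\nu)$ and $n\ge\|\nu'\|$. Then
$$\tau_n\big(P_\nu(n)\,v_{\nu'}[n]\big)=\tau_n\big(P_\nu(n)\,v'_{\nu'}[n]\big)=\delta_{\nu\nu'}.$$

*Proof.* Write $\nu'=\alpha'\sqcup\mu'$. If $\deg\mu'>\deg\mu$, both pairings vanish by (15). So assume that $\deg\mu'=\deg\mu$ and $|\alpha'|\ge|\alpha|$.

The element $M_\alpha(n)$ is the sum over all placements of the central elements in $\alpha$ on distinct strands. By (4), each placement only multiplies labels. By (16), its contribution has a factor $\tau_{n-\|\mu'\|}(h)$, where $h$ is the product of the weight-zero factors with their new labels.

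We have $\mathrm{tr}(a\beta)=\mathrm{tr}(aXx^{\ell-1})=\tau(a)$. So this factor is the product of the values of $\tau$ on those labels. It vanishes unless every weight-zero strand labelled $a_c$, with $c\ne1$, receives the element $c$.

Since $|\alpha'|\ge|\alpha|$, this forces $\alpha=\alpha'$ and determines the placement. That placement contributes $(p_\mu,v_{\mu'})=\delta_{\mu\mu'}$. ∎

*Proof of (a).* Fix $n$ and consider the reduced $\nu$ with $\|\nu\|\le n$. By Proposition 5, the $v'_\nu[n]$ span the cocentre $H_n/[H_n,H_n]$. By Lemma 7, they pair unitriangularly with the central elements $P_\nu(n)$. So they form a basis of the cocentre, and the $P_\nu(n)$ form a basis of its dual. By Lemma 2(d), this dual is $Z(H_n)$.

By Lemma 7 again, the $v_\nu[n]$ also form a basis of the cocentre. Its dual basis is the required basis $K_\nu(n)$. ∎

*Proof of (b) and (c).* The $K_\nu$ are independent over $\mathcal R$, because elements of $\mathcal R$ are determined by their values at large $n$.

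By Lemma 2(c), formula (15) also holds with $C$ replaced by $a_c\beta$ and $D_C$ replaced by
$$\Phi_cp=(\mathrm{id}\otimes\lambda)(a_c\beta\,\Delta p)+\operatorname{res}(E\,a_c\beta\,\Delta p).$$
The second term strictly lowers degree, since $\deg\beta\le\ell-1$ and $\deg E\le-\ell-1$. So (14) gives
$$\Phi_cM_\nu=\delta_{c,1}M_\nu+M_{\nu-(0,c)}+(\text{terms of lower degree}),$$
where the middle term is absent if $(0,c)\notin\nu$.

Thus the operators $\Phi_c-\delta_{c,1}$ strictly lower $(\deg\nu,|\nu|)$ in the lexicographic order. By well-founded induction, each element of $\mathcal S$ is killed by all sufficiently long products of these operators.

Let $p\in\mathcal S$ and let $\nu$ be reduced. Let $D_\nu$ be the product of the operators $\Phi_c$ and $D_C$ that correspond to the factors of $v_\nu$. Then $D_\nu p=0$ for all but finitely many $\nu=\alpha\sqcup\mu$. Indeed, the degree of $p$ bounds $\deg\mu$, and for each $\mu$ the previous paragraph bounds $|\alpha|$.

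For $n\ge\|\nu\|$ we have
$$\tau_n\big(p(n)v_\nu[n]\big)=\big(\Phi_1^{\,n-\|\nu\|}D_\nu p\big)(0)=\sum_{j\ge0}\binom{n-\|\nu\|}{j}\big((\Phi_1-1)^jD_\nu p\big)(0).$$
The sum is finite, so it defines an element of $\mathcal R$. Hence the image of $p$ lies in $\mathrm{FH}_0=\bigoplus_\nu\mathcal RK_\nu$.

By Lemma 7, the image of $P_\nu$ is $K_\nu$ plus a finite $\mathcal R$-linear combination of $K_{\nu'}$ with $o(\nu')<o(\nu)$. The order is well-founded, so evaluation is a bijection $\mathcal S\to\mathrm{FH}_0$. It is multiplicative, so $\mathrm{FH}_0$ is a ring. ∎

## 6. Proof of the Theorem for $m\ge1$

Put $\mathcal E_m=\mathcal S\otimes\mathcal H_m$. For $\xi\in\mathcal E_m$, write $\xi(n)\in Z_{n,m}$ for its evaluation. For $1\le i\le m$ and $b\in\mathcal B$, define
$$\begin{aligned}\mathsf L&:Z_{n,m}\to Z_{n-1,m},&\xi&\mapsto\mathrm{tr}_{n+m}(T_{n+m-1}\cdots T_n\,\xi),\\ \mathsf Q_{i,b}&:Z_{n,m}\to Z_{n,m-1},&\xi&\mapsto\mathrm{tr}_{n+m}(T_{n+m-1}\cdots T_{n+i}\,X_{n+i}b^{(n+i)}\,\xi).\end{aligned}$$
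For $n=0$ we set $Z_{-1,m}=0$ and $\mathsf L=0$.

**Lemma 8.** The map $\Theta_n=(\mathsf L,(\mathsf Q_{i,b}))$ is injective. There is a bijection
$$\Theta=(\mathsf L,(\mathsf Q_{i,b})):\mathcal E_m\longrightarrow\mathcal E_m\oplus\bigoplus_{i,b}\mathcal E_{m-1}$$
that lifts every $\Theta_n$, and its component $\mathsf L$ is locally nilpotent.

*Proof. Injectivity.* By Lemma 2(e) and induction,
$$H_{n+m}=\sum_{l=1}^{n+m}H_{n+m-1}\,T_{n+m-1}\cdots T_l\,X_lB_{<\ell}^{(l)}.$$
For $l\le n$, the part of this product to the right of $T_n$ lies in $H_n$, so it commutes with $\xi\in Z_{n,m}$. Thus $\Theta_n\xi=0$ implies $\mathrm{tr}(H_{n+m}\xi)=0$. By Lemma 2(d), $\xi=0$.

*Two decompositions.* The inclusion $Z_{n,m-1}\subset Z_{n-1,m}$ lifts to the homomorphism
$$\iota:\mathcal E_{m-1}\to\mathcal E_m,\qquad p\otimes g\mapsto\Delta(p)*g.$$
We have two decompositions into free right $\mathcal E_{m-1}$-modules:
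$$\mathcal E_m=\bigoplus_{j=1}^mB^{(j)}T_j\cdots T_{m-1}\,\mathcal E_{m-1}=\bigoplus_{j=1}^mB^{(j)}T_{j-1}\cdots T_1\,\iota(\mathcal E_{m-1}).\tag{17}$$
Here each summand is isomorphic to $B\otimes\mathcal E_{m-1}$. To see this, apply Lemma 1 to the cosets of $\mathfrak S_{m-1}\times\mathfrak S_1$ and of $\mathfrak S_1\times\mathfrak S_{m-1}$, using the bijectivity of $\sigma$ in the second case. Then move $B$ to the left of the coset representative, which is a unitriangular change of basis.

*The lift.* The map $\Theta_n$ is right $Z_{n,m-1}$-linear. So it suffices to lift it on the elements $\xi=g^{(j)}T_j\cdots T_{m-1}$ with $g\in B$.

Put $J=n+j$ and $I=n+i$, and write $[Gg]_+=\sum_lp_l\otimes g_l$. Since $g^{(J)}$ commutes with $H_{J-1}$, Lemma 2(d) and (c) give
$$F:=\mathrm{tr}_J(T_{J-1}g^{(J)})=\mathrm{tr}_J(g^{(J)}T_{J-1})=\sum_lg_l^{(J-1)}\,p_l(J-1).$$
Repeated use of Lemma 2(b) now yields
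$$\mathsf L\,\xi(n)=F\,T_{J-2}\cdots T_n,$$
$$\mathsf Q_{i,b}\,\xi(n)=\begin{cases}F\,T_{J-2}\cdots T_I\,X_Ib^{(I)}&\text{if }i<j,\\ \operatorname{res}(Gbg)(J-1)&\text{if }i=j,\\ g^{(J)}T_J\cdots T_{I-2}\cdot\big(L(Xb)\big)(I-2)&\text{if }i>j.\end{cases}$$
For $p\in\mathcal S$, let $p^{[h]}\in\mathcal S\otimes B^{\otimes h}$ be obtained by applying $\Delta$ $h$ times, so that $p^{[h]}(n)=p(n+h)$. In this notation, each expression above is the evaluation of an element that does not depend on $n$. These elements define $\Theta$. In particular, since $p_l(J-1)$ is central in $H_{J-1}$,
$$\mathsf L\xi=\sum_lg_l^{(j)}\,T_{j-1}\cdots T_1\;\iota\big(p_l^{[j-1]}\big).$$

*Bijectivity.* Let $g=ax^d$. If $d<\ell$, then $[Gg]_+=0$. Otherwise $[Gg]_+$ equals $1\otimes ax^{d-\ell}$ plus lower powers of $x$. By (17), $\mathsf L$ is therefore surjective, with kernel
$$\bigoplus_jB_{<\ell}^{(j)}\,T_j\cdots T_{m-1}\,\mathcal E_{m-1}.$$
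For the generators of this kernel we have $F=0$. So on the kernel, $(\mathsf Q_{i,b})$ is block triangular in $(i,j)$. Its diagonal blocks are images of the matrix $\big(\operatorname{res}(Gbg)\big)_{b,g\in\mathcal B}$. This matrix is invertible over $\mathcal S$, because $G=x^{-\ell}+\cdots$ and $\tau$ is perfect. Hence $\Theta$ is bijective.

Finally, filter $\mathcal E_m$ by total polynomial degree. The defining relations do not raise degree, so the first decomposition in (17) respects this filtration. The formula for $\mathsf L$ shows that it lowers degree by at least $\ell$. So $\mathsf L$ is locally nilpotent. ∎

We now finish the proof. By induction on $n+m$, starting from Section 5, evaluation maps the target of $\Theta$ onto the target of $\Theta_n$. Since $\Theta$ is surjective and $\Theta_n$ is injective, $\Theta_n$ is bijective and $\mathcal E_m\to Z_{n,m}$ is surjective.

Iterate these bijections, using the local nilpotence of $\mathsf L$. The maps $\mathsf Q_{i,b}\mathsf L^j$ give compatible bijections
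$$Z_{n,m}\cong\bigoplus_{j=0}^n\bigoplus_{i,b}Z_{n-j,m-1},\qquad \mathcal E_m\cong\bigoplus_{j\ge0}\bigoplus_{i,b}\mathcal E_{m-1}.\tag{18}$$
If $v$ is built from $(u,i,b,j)$ as in (1), then for $n\ge\|v\|$ and $\xi\in Z_{n,m}$,
$$\tau_{n+m}\big(v[n]\,\xi\big)=\tau_{n-j+m-1}\big(u[n-j]\cdot\mathsf Q_{i,b}\mathsf L^j\xi\big).$$

We induct on $m$. The first bijection in (18) gives (a), and hence the independence of the $K_v$ over $\mathcal R$. The shift $n\mapsto n-j$ is an automorphism of $\mathcal R$. So the second bijection shows that
$$\mathcal E_m\longrightarrow\bigoplus_{v\in\mathcal W_m}\mathcal R,\qquad \xi\longmapsto\Big(n\mapsto\tau_{n+m}\big(v[n]\,\xi(n)\big)\Big)_v,$$
is well defined and bijective. This says that evaluation maps $\mathcal E_m$ bijectively onto $\bigoplus_v\mathcal RK_v=\mathrm{FH}_m$. Evaluation is a homomorphism of $\mathcal R$-algebras, so (b) and (c) follow. ∎

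The Corollary follows by evaluating at a fixed $n$. For the rank, note that for each $r\ge1$ there are exactly $\ell\cdot\operatorname{rank}Z$ pairs $(N,c)$ with $\lfloor N/\ell\rfloor+1=r$.

## References

- [Br] J. Brundan, *Centers of degenerate cyclotomic Hecke algebras and parabolic category $\mathcal O$*, Represent. Theory 12 (2008).
- [BSW] J. Brundan, A. Savage, B. Webster, *Quantum Frobenius Heisenberg categorification*, arXiv:2009.06690.
- [Cr] S. Creedon, *A centraliser analogue to the Farahat–Higman algebra*, arXiv:2206.02939.
- [FG] A. Francis, J. Graham, *Centres of Hecke algebras: the Dipper–James conjecture*, J. Algebra 306 (2006).
- [FH] H. Farahat, G. Higman, *The centres of symmetric group rings*, Proc. Roy. Soc. London A 250 (1959), 212–221.
- [FW] A. Francis, W. Wang, *The centers of Iwahori–Hecke algebras are filtered*, arXiv:0803.3361.
- [GN] E. Gorsky, A. Neguț, *The trace of the affine Hecke category*, Proc. London Math. Soc. 126 (2023).
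- [HMSW] J. Hu, A. Mathas, L. Shi, B. Webster, *The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties*, arXiv:2610.25101.
- [HS] J. Hu, L. Shi, *On the cocenter of the cyclotomic Hecke algebra of type $G(r,1,n)$*, arXiv:2211.07069.
- [Me] P.-L. Méliot, *Products of Geck–Rouquier conjugacy classes and the Hecke algebra of composed permutations*, arXiv:1009.4285.
- [MS] A. Mathas, C. Stroppel, *RaFH and CRaFH superalgebras: Frobenius forms, representation theory and respectability*, arXiv:2611.01803.
- [R1] C. Ryba, *Stable centres I: wreath products*, arXiv:2107.03752.
- [R2] C. Ryba, *Stable centres of Iwahori–Hecke algebras of type A*, arXiv:2207.06319.
- [RS] D. Rosso, A. Savage, *Quantum affine wreath algebras*, arXiv:1902.00143.
- [Sa] A. Savage, *Affine wreath product algebras*, arXiv:1709.02998.
- [W] W. Wang, *The Farahat–Higman ring of wreath products and Hilbert schemes*, arXiv:math/0205071.
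- [Wan] J. Wan, *Wreath Hecke algebras and centralizer construction for wreath products*, arXiv:0810.2767.
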